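# Exact ground states for the colloidal kagome ice: the chiral and ferromagnetic phases do not meet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In artificial colloidal ice, the particles that encode the spins can also move inside their traps. On the kagome lattice, a numerical comparison of two candidate states showed that this motion can make ferromagnetic order more favorable than chiral order [A. Le Cunuder *et al.*, Phys. Rev. B **99**, 140405(R) (2019)]. Here we minimize the energy analytically over all spin configurations and particle positions, for double wells much shorter than the lattice constant. The dipolar repulsion is not truncated and the traps remain anharmonic. We prove that each of the two orders is the true ground state in an explicit range of trap stiffness, and we obtain the crossing of their energies in closed form. This crossing is not a phase boundary: in a finite window around it, a herringbone state with half the saturation magnetization lies below both.

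***Introduction.—*** Artificial spin ice systems are arrays of interacting binary units whose frustration is set by design [1]. For dipolar nanomagnets on the kagome lattice, cooling first enforces the ice rule, then orders the vertex charges, and finally selects a chiral pattern of spin loops [2,3].

A soft-matter counterpart consists of repulsive colloids in a lattice of double wells [4–6]. In the kagome geometry, Brownian dynamics simulations found ferromagnetic (FM) order instead [7]. Le Cunuder, Frérot, Ortiz-Ambriz and Tierno traced this difference to the relaxation of the particles within the traps [8]. They simulated 108 colloids, drew a phase diagram by comparing the relaxed chiral and FM energies, and left open how one order gives way to the other. More recent work has addressed anisotropic and attractive interactions [9]. Exact ground states are known for kagome Ising models with a few couplings [10], but to our knowledge not for the colloidal ice, which combines long-range forces with continuous coordinates.

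In this article, we derive such ground states for short traps and show that the two-phase diagram is incomplete. We adapt the method of Luttinger and Tisza and of Lyons and Kaplan [11], which also underlies recent numerical energy certificates [12]. All the numbers below come from explicit series, and no simulation is involved.

***Experimental motivation.—*** In the experiments, each groove holds one paramagnetic colloid, and a perpendicular field induces a repulsion $J/r^3$ [5]. The trap centers $\mathbf R_i$ form a kagome lattice of constant $a$, and we measure $\mathbf R_i$ in units of $a/2$. The three sublattices have axes $\mathbf e_{1,2}=(\mp\sqrt3/2,-1/2)$ and $\mathbf e_3=(0,1)$, with normals $\mathbf n_\nu=\hat{\mathbf z}\times\mathbf e_\nu$. Sublattices 1 and 2 alternate along horizontal rows. Particle $i$ is displaced from its trap center by $(d/2)\mathbf u_i$, where $d$ separates the two wells and $\mathbf u_i=x_i\mathbf e_i+y_i\mathbf n_i$. Its spin is the sign of $x_i$.

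In a charge-ordered state, every triangle of traps carries the signs $(+,+,-)$, up to a global reversal [2,3]. Three such states compete here.

- **FM:** the minority sign occupies one sublattice.
- **Chiral:** it occupies one *color*, defined as twice the abscissa of $\mathbf R_i$ modulo 3. Each color is a kagome lattice of second neighbors, enlarged by $\sqrt3$ and rotated by $90^\circ$.
- **Herringbone (HB):** it occupies sublattice 1 in even rows and sublattice 2 in odd rows. The rows are then magnetized in alternating directions, and the net moment is half that of the FM state. The name is borrowed from dimer models [13].

***Model Hamiltonian.—*** We take the Hamiltonian and the trap of Ref. [8],

$$\mathcal H_{\rm coll}=J\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|^3}+h\sum_i\left[(x_i^2-1)^2+4y_i^2\right].\tag{1}$$

There are $N=3L^2$ particles, $L$ is a multiple of 6, and all periodic images are summed. We let $d\to0$ at fixed stiffness

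$$\kappa=\frac{ha^5}{Jd^2}.$$

The term linear in $\mathbf u$ vanishes by inversion symmetry. Up to a constant, and in units of $8Jd^2/a^5$, Eq. (1) tends to

$$H=\sum_i\left[\frac\kappa8(x_i^2-1)^2+\frac\kappa2y_i^2\right]+\frac12u\cdot Du,\qquad u\cdot Du=-\sum_{i<j}\mathbf u_{ij}\cdot\mathcal J(\mathbf R_{ij})\mathbf u_{ij},\tag{2}$$

where $\mathbf u_{ij}=\mathbf u_i-\mathbf u_j$ and $\mathcal J(\mathbf r)=3(1-5\hat{\mathbf r}\hat{\mathbf r})/r^5$. Freezing $x_i=\pm1$ and $y_i=0$ gives the known spin Hamiltonian [7,8,14].

We will prove the following for Eq. (2), at every $L$.

1. For $\kappa\ge1000$, every ground state is chiral.
2. For $150\le\kappa\le300$, every ground state is FM.
3. For $462\le\kappa\le515$, no ground state is chiral or FM. The HB state lies strictly below both, however their particles relax.

These statements carry over to Eq. (1) when $d$ is small enough at given $\kappa$ and $L$. Indeed, $r^{-3}$ is convex in $r^2$, so for any $d$, and in the limit, the rescaled interaction is at least

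$$-\frac32\sum_{i<j}\frac{|\mathbf u_{ij}|^2}{R_{ij}^5}\ge-14\sum_i|\mathbf u_i|^2,\tag{3}$$

where we used $\sum_jR_{ij}^{-5}<4.58$. The minimizers therefore stay bounded. Since the energy converges uniformly on bounded sets, they approach minimizers of $H$.

***Analytical results.—*** We first need the energies of four modes. Separations within a sublattice, or between sublattices 1 and 2, have the form $(m,\sqrt3\,l)$, with $m+l$ even or odd respectively. Define

$$S=\sum_{m+l\ \rm odd}r^{-5},\qquad C=\sum_{m+l\ \rm odd}(m^2-3l^2)\,r^{-7}.$$

A subscript 0 denotes the sums over even $m+l$, and a prime inserts $(-1)^l$. In each case the corresponding sum of $\mathcal J$ is $-\frac92S-\frac{15}2C\,{\rm diag}(1,-1)$.

The rows contribute as follows. The last column comes from Poisson summation and has a relative error below $10^{-4}$.

| Rows | $0$ | $\pm1$ | $\pm2$ | $\pm l$, $l\ge3$ |
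|---|---|---|---|---|
| $S$ | 2.009048 | 0.162295 | 0.009250 | $4/(27l^4)$ |
| $C$ | 2.009048 | −0.121632 | −0.005515 | $-4/(45l^4)$ |

Thus $S=2.183530$, $C=1.880139$, $S'=1.854590$ and $C'=2.126012$. Symmetry and rescaling by 2 give $S_0=3S/31$, $C_0=0$, $S_0'=(S-15S_0)/16$ and $C_0'=C/16$.

For each mode, let $\epsilon$ be the value of $(u\cdot Du+\kappa\sum y_i^2)/\sum x_i^2$ after optimizing its transverse amplitude.

The *uniform* mode, $x_i=1$, exerts no transverse force and has $\epsilon_0=\frac{27}2S+\frac{45}2C=71.781$.

The *FM* modes are constant on each sublattice, with zero sum. Their longitudinal and transverse stiffnesses in $D$ both equal $\gamma=27S/4=14.73883$. The coupling between the two has the same magnitude, because a rigid translation costs no interaction energy. Hence

$$\epsilon_\Gamma=\gamma-\frac{\gamma^2}{\kappa+\gamma}.\tag{4}$$

The *chiral* modes are constant on each color, with zero sum. The mirror along a trap axis exchanges the other two colors. The perpendicular mirror, combined with $u\to-u$, preserves the pattern and reverses $y$. These modes are therefore eigenvectors of $D$ with no transverse force. Their eigenvalue differs from $\gamma$ by $3/2$ times the difference between the couplings summed within a color and within a sublattice:

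$$\epsilon_K=\gamma-\Delta,\qquad\Delta=\frac32\left[\frac{15C-\frac92S+\frac92S_0}{3^{5/2}}-\frac92S_0\right]=0.43341.\tag{5}$$

The *row* mode has $x_1=-x_2=(-1)^l$ and $y_1=y_2\propto(-1)^l$ in row $l$, with $\mathbf u_3=0$. Its longitudinal and transverse stiffnesses are

$$9S+\tfrac92(S_0-S_0')-\tfrac{15}2C'\pm\left(\tfrac{15}2C-\tfrac{15}4C_0'-\tfrac94S'\right),$$

and their coupling is $\frac{\sqrt3}4(9S'+15C_0')$. This gives

$$\epsilon_M=\gamma-0.31635-\frac{63.853}{\kappa-4.553}.\tag{6}$$

We now separate the anharmonicity from the long-range interaction. Let $Q=x_1+x_2+x_3$ on each triangle. For any $\lambda$, and with $\mu=(\epsilon_0-\lambda)/6$, we have exactly

$$H=\frac12F+\sum_\triangle W,\tag{7}$$

$$F=u\cdot Du+\sum_i(\kappa y_i^2-\lambda x_i^2)-\mu\sum_\triangle Q^2,\qquad W=\frac\mu2Q^2+\sum_{\nu=1}^3\left[\frac\lambda4x_\nu^2+\frac\kappa{16}(x_\nu^2-1)^2\right].$$

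Our choice of $\mu$ places the uniform mode in the kernel of $F$. For $\lambda=\epsilon_K$, the kernel contains every pattern that is constant on each color. For $\lambda=\epsilon_\Gamma$, it contains every pattern that is constant on each sublattice, with $y$ relaxed.

For either choice, set $x_0^2=1-2\lambda/\kappa>0$. At a minimum of $W$, the three coordinates solve the same cubic,

$$\tfrac\kappa4\,x_\nu(x_\nu^2-x_0^2)=-\mu Q.\tag{8}$$

Three distinct roots would sum to zero, giving $(x_0,-x_0,0)$, where the Hessian has the negative determinant $-\kappa^3x_0^6/16$. Two coordinates are therefore equal. None can vanish, since Eq. (8) would then give $Q=0$ and $x=0$, which is not a minimum. Nor can all three share a sign, since reversing one would lower $Q^2$. Every minimum is thus a permutation of $\pm(\alpha,\alpha,-\alpha')$, with $\alpha,\alpha'>0$.

Any charge-ordered state with these amplitudes minimizes $W$ on all triangles at once. The choice among such states is left to the quadratic form $F$.

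***Ground-state phase diagram.—*** The Appendix proves that $F\ge0$, with exactly the kernel described above, in two cases: $\lambda=\epsilon_K$ with $\kappa\ge1000$, and $\lambda=\epsilon_\Gamma$ with $150\le\kappa\le300$. The chiral or FM state then minimizes both terms of Eq. (7). Any ground state must do the same, so it lies in the kernel and has the signs $\pm(+,+,-)$. This proves statements 1 and 2. The chiral case also covers immobile particles.

For $462\le\kappa\le515$, let $u^*$ be the chiral or FM state constructed in the same way. It is a stationary point of $H$. We claim that no configuration with $x_ix_i^*\ge0$ for all $i$ has lower energy.

Comparing $W$ with its value at $(x_0,x_0,-x_0)$ gives $|Q|\le1$ and $|x^{*2}-x_0^2|\le\sqrt{8\mu/\kappa}<0.41$. Since $x_0^2>0.93$, Eq. (8) improves this to $x^{*2}>0.8$. For $xx^*\ge0$, the quartic well then exceeds its tangent at $x^*$ by

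$$\frac\kappa8(x-x^*)^2\left[(x+x^*)^2+2x^{*2}-2\right]\ge\frac\kappa{20}(x-x^*)^2.$$

As $\kappa/20>14$, Eq. (3) proves the claim.

The fully relaxed chiral and FM energies are therefore $\frac{2N}3\min W$, evaluated at $\lambda=\epsilon_K$ and $\lambda=\epsilon_\Gamma$. This quantity increases strictly with $\lambda$, so the two energies cross where $\epsilon_K=\epsilon_\Gamma$:

$$h_c=\left(\frac{\gamma^2}\Delta-\gamma\right)\frac{Jd^2}{a^5}=486.5\,\frac{Jd^2}{a^5}.\tag{9}$$

This is the small-$d$ form of the boundary considered in Ref. [8].

Now place the same amplitudes in the HB pattern, which leaves every $W$ unchanged. With the uniform part removed, the pattern is $\alpha+\alpha'$ times

$$\left(-\tfrac16,-\tfrac16,\tfrac13\right)+(-1)^l\left(-\tfrac12,\tfrac12,0\right).$$

It has one quarter of its weight in an FM mode and three quarters in the row mode. After relaxing $y$, Eq. (7) gives

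$$H_{\rm HB}-H(u^*)=\frac N9(\alpha+\alpha')^2\left(\frac{\epsilon_\Gamma+3\epsilon_M}4-\lambda\right).\tag{10}$$

By Eqs. (4)–(6), this is negative for $\lambda=\epsilon_\Gamma$ when $\kappa>461.6$, and for $\lambda=\epsilon_K$ when $\kappa<515.5$. Statement 3 follows. At $h_c$, the gain is about $0.04\,Jd^2/a^5$ per particle. All three crystals fit in the $L=6$ cell, so their ranking at small finite $d$ also holds for the infinite periodic array.

The mechanism resembles the selection of order by phonons in kagome magnets [15]. Longitudinal relaxation benefits the three states in the same way, through $W$. Transverse relaxation is forbidden by symmetry in the chiral state. It acts on two thirds of the particles in the FM state, and mainly on one third in the HB state. In particular, $F$ involves only the transverse stiffness. If the quartic term of Eq. (2) is given an independent coefficient $\kappa_\parallel/8$, statements 1 and 2 hold unchanged for every $\kappa_\parallel>30$.

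***Conclusion.—*** In summary, for short traps we have established the chiral and FM states as global ground states of the colloidal kagome ice, and we have ruled out a direct transition between them at zero temperature. The selection is controlled by the transverse stiffness of the grooves.

Several questions remain open. We have not proved that the HB state is itself the global minimum inside the window. The limits 150, 300 and 1000 reflect our estimates and are not transition points. We have also not determined how large $d$ may be, so the simulations of Ref. [8] at $d=a/3$ lie outside our analysis. It would be natural to search for HB order in longer traps and at finite temperature.

## Appendix: positivity of $F$

Every site is an inversion center, so the Bloch matrices are real. It suffices to test $x,y\in\mathbb R^3$ at each $\mathbf k$ in the Brillouin zone. Matrix entries not displayed follow by cyclic permutation.

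***Elementary bounds.—*** Let $t_\nu=\mathbf k\cdot\mathbf n_\nu$, so that $\sum t_\nu=0$, and let $\sigma_3=t_2-t_1$. Define

$$s_\nu=\sin t_\nu,\quad c_\nu=\cos t_\nu,\quad v=(s_1,s_2,s_3),\quad w={\rm diag}(s_\nu^2),$$

$$g=|v|^2,\quad p=\det w,\quad z=c\times v=(\sin\sigma_\nu).$$

The addition formulas give

$${\rm tr}\,w^2=\tfrac12g^2-2p,\qquad w_\nu\le\tfrac23g,\qquad|z|^2=g(3-g)-4p,$$

$$\tfrac94-g=\left(c_3+\tfrac12\cos\sigma_3\right)^2+\tfrac14z_3^2 .$$

In particular, $|z|^2\le12(\frac94-g)$. We also have

$$g\ge\tfrac98\min(k^2,1).\tag{A1}$$

For $k^2\le3$, this follows from $\sin^2t\ge t^2-t^4/3$. In the rest of the zone, two of the $|t_\nu|$ lie in $[0.86,2.1]$.

The charge term is $\sum Q^2=2x\cdot\Lambda x$, where $\Lambda=cc^T-vv^T+2w$ has unit diagonal and $\Lambda_{12}=c_3$. It annihilates $v$, and its other eigenvalues are $(3\pm\sqrt{9-4g})/2\le3-g/3$.

Let $X$ and $Z$ be the lengths of the components of $x$ parallel and normal to $v$. Set

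$$P=c\times x,\quad T=|v\times x|^2=gZ^2,\quad\Pi=1-\Lambda/3,\quad Y=g-2w+vv^T.$$

Then $x\cdot Yx=3x\cdot\Pi x-|P|^2$. We need four further facts.

(a) The trace of $\Lambda$ on $c^\perp$ is $g/(3-g)$, and $|P|^2\le(3-g)|x|^2$. Hence $P\cdot\Lambda P\le g|x|^2$.

(b) On $v^\perp$, the matrix $w$ has trace $g/2+2p/g$ and determinant $3p/g$. Hence $w\le g/2$ there.

(c) Since $wv\times v=s_1s_2s_3\,z$, the part of $w\hat v$ normal to $v$ has length $V=\sqrt p\,|z|/g$. Its square is the variance of the $w_\nu$ with weights $w_\nu/g$. Using $\omega(\omega-\frac12)^2\le\frac1{54}$ on $[0,\frac23]$, and separately $p\le g^3/27$, we obtain

$$V^2\le g^2/18,\qquad V^2\le\tfrac49g\left(\tfrac94-g\right).$$

(d) The form $\Omega=T+|P|^2$ equals $3|x|^2-x\cdot\Lambda(\sigma)x$, where $\Lambda(\sigma)$ has $\sigma_\nu$ in place of $t_\nu$. In real space it is half the sum of $(x_i-x_j)^2$ over second neighbors, so it vanishes only when $x$ is constant on each color. If $q$ is the distance from $\mathbf k$ to the nearest zone center or zone corner, Eq. (A1) applied to $\sigma$ gives

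$$\Omega\ge\tfrac13|z|^2|x|^2\ge\tfrac98\min\left(q^2,\tfrac13\right)|x|^2.\tag{A2}$$

***Long-range part.—*** Following Ewald [16], split $r^{-3}=(2/\sqrt\pi)\int_0^\infty\tau^{1/2}e^{-\tau r^2}d\tau$ at $\tau=1/2$. The short-range coupling is

$$\mathcal J^S=\frac{3\Phi_5-15\Phi_7\,\hat{\mathbf r}\hat{\mathbf r}}{r^5},\qquad\Phi_n=\frac{\Gamma(n/2,r^2/2)}{\Gamma(n/2)}.$$

Up to an on-site term, Poisson summation turns the long-range part into the nonnegative form

$$u\cdot\mathcal L(\mathbf k)u=\sqrt{\frac\pi3}\sum_{\mathbf G}\int_0^{1/2}\frac{d\tau}{\sqrt\tau}\,e^{-|\mathbf k+\mathbf G|^2/4\tau}\left[(\mathbf k+\mathbf G)\cdot\mathbf u_{\mathbf G}\right]^2.$$

Here $\mathbf u_{\mathbf G}=\sum_\nu e^{i\mathbf G\cdot\mathbf R_\nu}\mathbf u_\nu$, with phases $\pm1$. Each term is at most $1.448\,e^{-|\mathbf k+\mathbf G|^2/2}|\mathbf u_{\mathbf G}|^2$.

Let $\circ\Lambda$ multiply the sublattice block $(\nu,\nu')$ by $\Lambda_{\nu\nu'}$. Block by block,

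$$D(\mathbf k)=D(0)\circ\Lambda+\sum_{\mathbf r}\mathcal J^S(\mathbf r)\left[\cos\mathbf k\cdot\mathbf r-\Lambda_{\nu\nu'}\right]+\left[\mathcal L(\mathbf k)-\mathcal L(0)\circ\Lambda\right].\tag{A3}$$

Nearest neighbors drop out of the sum. With $\beta=\gamma/\sqrt3=8.5095$, the first term is the form

$$\epsilon_0|x|^2-(\epsilon_0-\gamma)\,x\cdot\Pi x+2\beta\,y\cdot P+\gamma|y|^2-\left(\tfrac{15}2C-\tfrac94S\right)y\cdot\Lambda y.$$

We now bound the last term of Eq. (A3). The six shortest nonzero $\mathbf G$ have $G^2=4\pi^2/3$ and $\sum|\mathbf u_{\mathbf G}|^2\le8|u|^2$. Longer ones contribute less than $10^{-6}$, so $\mathcal L(0)\le0.0161$. The Schur product theorem gives the same bound for $\mathcal L(0)\circ\Lambda$.

By the inequality of arithmetic and geometric means, the integrands of a pair $\pm\mathbf G$ add up to at least

$$2e^{-G^2/4\tau}\left[(\mathbf G\cdot\mathbf u_{\mathbf G})^2-k^2\left(1+G^2/4\tau\right)|\mathbf u_{\mathbf G}|^2\right].$$

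Integrating gives $\mathcal L(\mathbf k)\ge\mathcal L(0)-0.0087k^2$. The off-diagonal blocks of $\mathcal L(0)$ have norm at most $0.0161/2$, so $\mathcal L(0)\ge\mathcal L(0)\circ\Lambda-0.0061k^2$. Altogether,

$$\mathcal L(\mathbf k)-\mathcal L(0)\circ\Lambda\ge-0.0161\min(k^2,1)\ge-0.0144\,g.\tag{A4}$$

***Short-range part.—*** The couplings $j_{ml}=\mathbf e\cdot\mathcal J^S\mathbf e'$ are listed below. For even $m+l$, the separation refers to sublattice 3.

| $(m,l)$ | $r^2$ | Neighbors | $\Phi_5$ | $\Phi_7$ | $j_{ml}$ |
|---|---|---|---|---|---|
| (0,1) | 3 | 4 | 0.699986 | 0.885002 | −0.280255 |
| (1,1); (2,0) | 4 | 4; 2 | 0.549416 | 0.779778 | −0.222633; 0.051508 |
| (2,1) | 7 | 8 | 0.220640 | 0.428880 | 0.013397 |
| (3,0) | 9 | 4 | 0.109064 | 0.252656 | 0.011024 |
| (0,2); (3,1) | 12 | 2; 4 | 0.034788 | 0.100559 | −0.002815; −0.000547 |
| (1,2) | 13 | 8 | 0.023379 | 0.072108 | −0.000365 |
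| (2,2); (4,0) | 16 | 4; 2 | 0.006844 | 0.025116 | −0.000256; 0.0000201 |
| (4,1) | 19 | 8 | 0.001922 | 0.008187 | 0.0000444 |
| (3,2) | 21 | 8 | 0.000810 | 0.003770 | 0.0000044 |

All further neighbors give $\sum r^2\|\mathcal J^S\|<8\times10^{-4}$.

Consider any set of couplings with $r\ge2$, with moments $M_n=\sum r^n|j|$ per site. By Eq. (A1), its contribution to the sum in Eq. (A3) has norm at most

$$\min\left(\tfrac49M_2\,g,\ 2M_0\right).\tag{A5}$$

**The $xx$ block** of that sum is $A+\tilde A+R$, where

$$A_{33}=-4j_{11}(w_1+w_2)-(4j_{20}+8j_{22})w_3,$$

$$A_{12}=(4j_{01}+8j_{21})s_1s_2-8w_3(j_{21}\cos\sigma_3+j_{30}c_3),$$

$$\tilde A_{33}=-4j_{02}z_3^2-4j_{31}(z_1^2+z_2^2)-8j_{22}z_3^2\cos2t_3,\qquad\tilde A_{12}=-8j_{12}c_3z_3^2.$$

Diagonal dominance gives $\tilde A\ge-0.00074|z|^2$. The remainder $R$ contains $(4,0)$ and all $r^2\ge19$, and has $M_0<0.0005$ and $M_2<0.009$.

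Numerically, $A=0.89053\,g-0.08068\,w-1.01384\,vv^T-A'$, where $A'$ has zero diagonal and $A'_{12}=w_3(0.10718\cos\sigma_3+0.08819\,c_3)$. Since $A'$ is traceless, $\|A'\|^2\le\frac23{\rm tr}A'^2\le(0.16g)^2$. Moreover,

$$(A'v)_\nu=s_1s_2s_3\,(0.01899\cos\sigma_\nu-0.21436\,c_\nu),$$

and the cross product of the vector $(\cos\sigma_\nu)$ with $v$ has components $z_\nu\cos2t_\nu$. Together with (b) and (c), this yields for any $b\ge0.07$

$$x\cdot(A+bY)x\ge\left[(b-m_1)g+(4b-m_2)\frac pg\right]X^2-2(2b-0.114)VXZ+0.69\,T.\tag{A6}$$

The coefficient of $X^2$ is exact, with $m_1\simeq0.16365$ and $m_2\simeq0.34331$.

**The mixed block** contributes $2y\cdot Bx$, with $B=B_1+B_2+B_3$. The shells $r^2\le9$ give

$$\begin{aligned}(B_1x)_3&=s_3\left[1.1449(s_2x_2-s_1x_1)+0.6331\,z_3x_3\right]\\&=-0.5118\,w_3P_3-0.6331\,s_3\,(v\cdot P)-1.778\,s_3c_3(v\times x)_3,\end{aligned}\tag{A7}$$

$$(B_2)_{12},\,(B_2)_{21}=0.19645\,c_3(w_1-w_2)\pm w_3(0.13652\cos\sigma_3+0.04470\,c_3).$$

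Bounding the symmetric and antisymmetric parts separately gives $\|B_1\|\le1.085g$ and $\|B_2\|\le0.289g$. Also $|B_1\hat v|\le0.362\sqrt g$ and $(B_2v)_3=-0.01523\,s_1s_2c_3z_3$. The shells $r^2\ge12$ form $B_3$, and their couplings $\mathbf n\cdot\mathcal J^S\mathbf e'$ have $M_0<0.0121$ and $M_2<0.16$. Thus

$$|B_2x|\le0.289\,gZ+0.0077\sqrt g\,|z|X,\qquad\|B_3\|\le\min(0.072g,\ 0.042\sqrt g).\tag{A8}$$

**In the $yy$ block**, the shells $r^2=3,4$ give $2.285\,vv^T+0.159\,g-1.189\,w\ge-0.64g$. The others have $\sum r^2\|\mathcal J^S\|<3.44$.

We collect these bounds using Eqs. (A4) and (A5). With $\Xi=9.19\Lambda+2.2g$,

$$F\ge x\cdot\left[A+(\gamma-\lambda)\Pi-0.021g\right]x+2y\cdot(\beta P+Bx)+y\cdot(\kappa+\gamma-\Xi)y,\tag{A9}$$

where $\kappa+\gamma-\Xi\ge\kappa-13$.

***Ferromagnetic range.—*** Take $\lambda=\epsilon_\Gamma$, $\eta=\beta/(\kappa+\gamma)$ and $b=\beta\eta$, so that $\gamma-\lambda=3b$. After the shift $y=y'-\eta P$, the last two terms of Eq. (A9) become

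$$-b|P|^2-2\eta P\cdot Bx-\eta^2P\cdot\Xi P+2y'\cdot(Bx+\eta\Xi P)+y'\cdot(\kappa+\gamma-\Xi)y'.$$

The first of these combines with $3b\Pi$ to give $bY$. Completing the square in Eq. (A7) gives $-2P\cdot B_1x\ge-3.09\,T$. From (a) and Eq. (A8), we then have

$$-2P\cdot Bx\ge-g\,(0.3X^2+1.02XZ+4.4Z^2),\qquad P\cdot\Xi P\le15.8\,g|x|^2,$$

$$|Bx+\eta\Xi P|\le\sqrt g\,(a_1X+a_2Z),\qquad a_1=0.43+19.3\eta,\quad a_2=2.11+19.3\eta.$$

Minimizing over $y'$, and using Eq. (A6) with $4b>m_2$ and $V\le g/\sqrt{18}$, we obtain

$$\begin{aligned}\frac Fg\ge{}&(b-0.185-0.3\eta-15.8\eta^2)X^2+(0.669-4.4\eta-15.8\eta^2)Z^2\\&-2\left(\frac{2b-0.114}{\sqrt{18}}+0.51\eta\right)XZ-\frac{(a_1X+a_2Z)^2}{\kappa-13}.\end{aligned}$$

For $X,Z\ge0$, the right side is concave in $\eta$, so only the endpoints need checking. There it is at least

$$0.182X^2-0.480XZ+0.329Z^2\qquad(\kappa=150),$$

$$0.0222X^2-0.2084XZ+0.514Z^2\qquad(\kappa=300).$$

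Both forms are positive definite. Hence $F$ is positive definite for $\mathbf k\ne0$. At $\mathbf k=0$ it is nonnegative and vanishes exactly when $y'=0$, as required.

***Chiral range.—*** Take $\lambda=\epsilon_K$ and $b=m_2/4>0.0858$. Define $\Delta_1=\frac94m_1+\frac3{16}m_2=0.43258$, which is smaller than $\Delta$. We use $x\cdot\Pi x\ge X^2$ and Eq. (A6), and absorb the cross term with $0.1T$ and the second bound in (c). This gives

$$x\cdot(A+\Delta_1\Pi)x\ge0.06\left(\tfrac94-g\right)X^2+0.59\,T+0.0858|P|^2.\tag{A10}$$

We will deduce that, for a vector $f$ linear in $x$,

$$F\ge0.56\,T+0.0758|P|^2+2y\cdot f+(\kappa-13)|y|^2,\qquad|f|\le8.62|P|+1.43\sqrt T.\tag{A11}$$

Equations (A2), (A7) and (A8) already give

$$|\beta P+B_1x+B_2x|\le\beta|P|+1.323\sqrt T+0.021\sqrt\Omega .$$

The remaining contributions to $f$ may therefore be as large as $0.005|P|+0.08\sqrt\Omega$.

**For $g\le3/2$**, insert Eq. (A10) into Eq. (A9) and drop $(\Delta-\Delta_1)\Pi\ge0$. The first two terms of Eq. (A10) absorb $0.021g|x|^2$. Here $|z|^2\ge g$, so $|B_3x|\le0.073\sqrt\Omega$, and Eq. (A11) follows.

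**For $g\ge3/2$**, the errors must vanish at the zone corner $K$, so we return to Eq. (A3). By symmetry, $\mathcal L(0)\circ\Lambda$ has the same structure as $D(0)\circ\Lambda$. It shifts $\beta$ by less than $0.005$, and its $yy$ block is already allowed for in $\Xi$. Since $F$ annihilates the chiral mode, its $xx$ block is

$$A+\Delta_1\Pi+\tilde A+(R-\rho_R)+(\mathcal L_{xx}-\rho_{\mathcal L})+\rho\,\Lambda/3.$$

Here $\rho_R$ and $\rho_{\mathcal L}$ are the eigenvalues of $R$ and $\mathcal L$ on that mode, and $|\rho|<0.018$. The last term is at least $-0.012T$, and $\tilde A$ contributes at least $-0.009(\frac94-g)X^2-0.003T$.

Near a corner, choose the sublattice signs so that $t_\nu=\pm2\pi/3+\mathbf q\cdot\mathbf n_\nu$ modulo $2\pi$. The chiral mode is then $(1,1,1)$. Let $x'$ be the part of $x$ normal to it. For $q^2\le1/3$, fact (d) gives $q^2|x|^2\le\frac89\Omega$ and $\Omega\ge3\cos^2(\frac12)|x'|^2\ge2.3|x'|^2$.

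Suppose that $R$ and its first two directional derivatives are bounded by $r_0$, $r_1$ and $r_2$. Threefold symmetry removes the term linear in $\mathbf q$ from its expectation value in the chiral mode. Taylor's theorem then gives

$$|x\cdot(R-\rho_R)x|\le\tfrac12r_2q^2|x|^2+2r_1q|x||x'|+2r_0|x'|^2\le(0.45r_2+1.25r_1+0.87r_0)\,\Omega.\tag{A12}$$

We may take $r_n=M_n+M_0$, with $M_1\le\sqrt{M_0M_2}$, and the result is below $0.009\,\Omega$. Likewise, $B_3$ annihilates the chiral mode, so with its own moments $|B_3x|\le r_1q|x|+r_0|x'|\le0.071\sqrt\Omega$. For $q^2>1/3$, both bounds follow directly from $|x|^2\le\frac83\Omega$.

It remains to treat $\mathcal L$. Its terms with $|\mathbf K+\mathbf G|=2\pi/3$ and $4\pi/3$ vanish on the chiral mode by mirror symmetry. All the others have $|\mathbf K+\mathbf G|>5.54$, so $\rho_{\mathcal L}<10^{-5}$.

- If $q\ge0.1$, discard $\mathcal L\ge0$ and use $\rho_{\mathcal L}|x|^2\le0.001\,\Omega$.
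- If $q<0.1$, discard only the first two shells, which are nonnegative. The Gaussian factors bound the rest by $r_0,r_1<10^{-4}$ and $r_2<10^{-3}$. By Eq. (A12), it costs less than $0.001\,\Omega$, and it adds less than $0.001\sqrt\Omega$ to $|f|$.

This establishes Eq. (A11) throughout the zone. Finally, the Cauchy–Schwarz inequality gives

$$|f|^2\le\left(\frac{8.62^2}{0.0758}+\frac{1.43^2}{0.56}\right)\left(0.56\,T+0.0758|P|^2\right),$$

and the prefactor is below 985. For $\kappa\ge1000$ we have $\kappa-13>985$. Hence $F\ge0$, with equality only when $y=0$ and $\Omega=0$, that is, when $x$ is constant on each color. ∎
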